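# An elementary proof that the universal area-preserving map has no elliptic islands of period less than 20

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved, by a large computer search, that the period doubling renormalization fixed point for area-preserving maps has no elliptic islands of period less than 20. We give a proof without a search. The fixed point equation and a sign argument for the Hessian of the action reduce the problem to three short orbit patterns. These are excluded by explicit inequalities for a published polynomial approximation of the generating function.

## 1. Introduction

Conservative maps are expected to have elliptic islands alongside their hyperbolic sets. The universal area-preserving map $F_*$ of Eckmann, Koch and Wittwer [EKW] may be an exception. It has a horseshoe [GJ1], yet Johnson [J] proved that it has no elliptic islands of period less than 20. His proof searches a graph on more than $10^5$ vertices, which has about $3\cdot10^{10}$ cycles of the relevant lengths, and it took over 15,000 hours of computing.

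In this paper no orbit is enumerated. We cut a periodic orbit into *runs*, on which the fixed point equation halves the time, and *gaps*, on which the Hessian of the action is definite. Hyperbolicity can then be tested one run at a time. For periods less than 20, only runs of length 4, 6 and 7 need a closer look.

The proof is still numerical. It rests on the computer-assisted description of $F_*$ quoted in Section 3, and it uses about two hundred sign tests for one polynomial, all given in the text. We do not treat the separate area estimate of [J].

The three-term recurrence and the halving of periods are also used in [J]. The link between hyperbolicity and the Hessian is from [MM] and [AMB]. The escape estimates are of the kind used in [DN], and the sign argument is the invertibility of quasi-definite matrices [V].

Section 2 fixes notation, Section 3 reviews the known bounds, and Section 4 states the result. Section 5 reduces it to three runs, which are treated in Section 6.

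## 2. Renormalization and the orbit equation

The map is $F_*:(x,-s(y,x))\mapsto(y,s(x,y))$, where $\partial_1s$ is symmetric. Its real domain $\tilde{\mathcal D}$ corresponds to $x,y\in(-1.1,2.1)$. We rescale the momentum so that $s(0,0)=1$, and put
$$\Gamma(x,y,z)=s(x,y)+s(z,y),\qquad a=-\partial_1s,\qquad q=-\partial_y\Gamma .$$
Orbits are sequences with $\Gamma(x_{j-1},x_j,x_{j+1})=0$. We call their terms *sites*. With $a_j=a(x_j,x_{j+1})$ and $q_j=q(x_{j-1},x_j,x_{j+1})$, let
$$(H\xi)_j=a_{j-1}\xi_{j-1}+q_j\xi_j+a_j\xi_{j+1}.$$
An orbit of period $n$ is hyperbolic if, for every $|\omega|=1$, the Hermitian operator $H$ is nonsingular on $\{\xi_{j+n}=\omega\xi_j\}$. If $x$ is an orbit and $u$ is any sequence, then
$$\bar H(x-u)_j=\Gamma(u_{j-1},u_j,u_{j+1}),\tag{1}$$
where a bar on a coefficient denotes its average along the segment from $u$ to $x$.

The fixed point equation is
$$\mu\,s(X,X')=s(z,\lambda X'),\qquad \Gamma(\lambda X,z,\lambda X')=0,\quad z>0.\tag{2}$$
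We use it to extend $s$ wherever it makes sense. If $x_{\pm1}>0$, the rescaled values $X=x_0/\lambda$ and $X_\pm=x_{\pm2}/\lambda$ satisfy $\Gamma(X_-,X,X_+)=0$. With $\nu=-\lambda/\mu\approx4.073$, differentiation gives
$$a(X,X_+)=\nu\frac{a_0a_1}{q_1},\qquad q(X_-,X,X_+)=\nu\Big(\frac{a_{-1}^2}{q_{-1}}+\frac{a_0^2}{q_1}-q_0\Big).\tag{3}$$
So eliminating the odd sites from $H$ and multiplying by $-\nu$ gives the operator $H$ of the rescaled sequence.

## 3. Review of quantitative bounds

Let $P=10^{-7}\sum c_{ij}x^iy^j$ with the following coefficients.

| $j\backslash i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| 0 | 10000000 | −10276196 | 293664 | −18766 | 1407 | −119 | 11 |
| 1 | −2429624 | 587327 | −59371 | 6093 | −647 | 70 | −8 |
| 2 | −8776475 | −56298 | 9140 | −1333 | 184 | −25 | 3 |
| 3 | −14679 | 5627 | −1294 | 245 | −42 | 7 | −1 |

**Theorem 3.1.**

1. [EKW] The function $s$ satisfies (2), $s(1,0)=0$ and $\Gamma(0,1,\lambda)=0$. Moreover $|\lambda+0.248875|<2\cdot10^{-6}$ and $|\mu-0.06111|<3\cdot10^{-6}$.
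2. [G] If $s-P=\sum e_{ij}x^iy^j$, then $\sum|e_{ij}|1.75^{i+j}\le\epsilon:=0.00375$.
3. [GJ1] $s(p,p)=0$ for some $p\in(0.57761,0.57764)$.

Part 2 is the remark following Main Theorem 1 of [G]. The bound there is $0.003686$, and we have added the effect of rounding the table.

**Remark 3.2.** Part 2 concerns the fixed point constructed on the bidisk of radius $1.75$. In [G] and [J] this is taken to be the fixed point of [EKW], and we do the same. It is noted in [GJ2] that the two enclosures nearly coincide but that equality is not proved separately. Our proof applies to any $s$ with the properties above.

## 4. Statement of results

**Theorem 4.1.** *Every periodic orbit of $F_*$ in $\tilde{\mathcal D}$ of period less than $20$ is hyperbolic. In particular, $F_*$ has no elliptic islands of period less than $20$ in $\tilde{\mathcal D}$.*

## 5. Method

### 5.1 Sign tests

Let $E=\Gamma(x,y,z)-P(x,y)-P(z,y)$, with $|x|,|y|,|z|\le1.75$. We know $s-P$ at $(0,0)$, $(1,0)$ and $(p,p)$, and we know the sum of its values at $(0,1)$ and $(\lambda,1)$. Subtracting multiples of these values and estimating monomial by monomial gives
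$$\begin{aligned}
|E|&\le0.0043\max(|x|,|y|,|z|),\\
|E|&\le10^{-6}+0.00014|y|+\epsilon\sup 1.75^{-i-j}\big|(x^i+z^i)y^j-(x+z-2y)0^j-2yp^{i+j-1}\big|,\\
|E-0.00024y|&\le10^{-5}+\epsilon\sup 1.75^{-i-j}\big|(x^i+z^i)y^j-(0^i+\lambda^i)y\big|.
\end{aligned}$$
The suprema are over $i+j\ge1$, with $0^0=1$. When the first bound is too weak, the second is meant for $y<0.85$ and the third for larger $y$.

The derivative of $s-P$ in a variable of modulus at most $0.875$, $1.2$ or $1.6$ is at most $0.00215$, $0.0031$ or $0.01$, respectively. Hence $a>0$. For $|y|\le1.6$, the function $\Gamma$ is concave in $y$, decreasing for $y\ge0$, and increasing for $y\le-0.25$.

By (3), the extension of $s$ also has $a>0$, and it has $q>0$ when the middle argument exceeds $0.63$. It satisfies $a<1.1$ on $[1.75,1.81]\times[-1,1]$, and $1.03<a<1.1$ on $[-2.03,-1.75]\times[1.25,1.45]$. These slopes are used for tests with $x$ or $z$ beyond $\pm1.75$.

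**Convention.** Whenever we bound one of three consecutive sites using bounds on the other two, the justification is the sign of $\Gamma$ at the triple formed by the three bounds. If the bounds depend on a parameter, this is a polynomial inequality in one variable. Bounds on expressions in $a$ and $q$ come from inserting the current bounds on the sites into the derivatives of $P$. We write $y^+=\max(y,0)$.

As a guide, to about two decimals the orbit equation reads
$$x+z=2-0.39y-1.855y^2+(x-z)^2/80\qquad(-0.3\le y\le1.3).$$
On solutions, $q>0.374+3.55y$ for $-0.32<y<0.75$, and $q<0.39+3.56y$ for $-0.05\le y\le0.15$.

### 5.2 Combinatorial description

Fix a periodic orbit.

**Lemma 5.1.** *Let $(u_0,\dots,u_3)$ be one of*
$$(-0.535,0.853,0.865,-0.54),\quad(-0.45,0.825,0.875,-0.535),\quad(-0.372,0.813,0.84,-0.42).$$
*If all sites are below $1.5$, $x_0\le u_0$ and $0.48\le x_1\le u_1$, then $x_3-u_3<x_0-u_0$.*

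*Proof.* We have $\Gamma(u_0,u_1,u_2)>0>\Gamma(u_1,u_2,u_3)$. Apply (1) to $\delta=x-u$, with $0.88<\bar a<1.1$, $\bar q_1>2$ and $\bar q_2>3$. This gives $\delta_2>0.8|\delta_0|+1.8|\delta_1|$, and then $-\delta_3>|\delta_0|$. ∎

**Lemma 5.2.** *All sites lie in $(-0.535,1.2)$. If $x_j\le0.22$, then $x_{j\pm1}>0.48$ and $x_{j\pm2}>-0.45$.*

*Proof.* Let $X\in(-1.1,2.1)$ and $X'\in[1.5,2.1)$. Then $\lambda X<0.274$ and $\lambda X'<-0.373$, so $z>0.96$ in (2). Since $s(0.96,-0.373)<0$, we get $s(X,X')<0$. So all sites are below $1.5$.

Suppose the least site is $x_0\le-0.535$, and let $x_1$ be its smaller neighbour. Then $s(x_1,x_0)\ge0$, so $x_1<0.853$. Also $x_1>0.48$, because $\Gamma(\min(y,-0.535),y,1.5)>0$ for $-1.1\le y\le0.48$. Lemma 5.1 gives $x_3<x_0$, a contradiction. The bounds $1.2$ and $0.48$ are now single tests.

Finally, if $x_0\le0.22$ and $x_2\le-0.45$, then $x_1>0.994$ and $x_3<0.825$. Lemma 5.1 gives $x_5<-0.535$, which is impossible. ∎

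Call a site *low* if $x_j\le0.22$, and *high* otherwise. A low site has rescaled value $X=x_j/\lambda>-0.884$. Its *rescaled neighbours* $x_{j\pm2}/\lambda$ are below $1.81$.

**Lemma 5.3.** *Let $X$ be the rescaled value of a low site.*

- *(a) If a rescaled neighbour is at most $-0.8$, then $X>0.63$.*
- *(b) $X>-0.8$.*
- *(c) If a rescaled neighbour is at most $-0.25$, then $X>0.4$.*

*Proof.* For (a), note that $\Gamma(-0.8,y,1.81)>0$ on $[-0.884,0.63]$. If (b) failed, (a) would force both neighbours to be low and above $0.63$. But $\Gamma(0.63,-0.8,0.63)<0$. For (c), we may assume by (a) that the neighbour is low. Apply $\Gamma(\min(y,-0.25),y,1.81)>0$, valid on $[-0.8,0.4]$, at the larger of the two values. ∎

A maximal block of $k$ high sites is a *link* if $k=1$, and a *gap* if $k\ge2$. A *run* is a maximal sequence of low sites joined by links. We denote its rescaled values by $X_1,\dots,X_m$. If the orbit has a gap, then
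$$n=\sum_{\rm runs}(2m-1)+\sum_{\rm gaps}k.\tag{4}$$

We index a gap as $x_1,\dots,x_k$. Its *near end* is $x_0=\lambda X_1$ and its *far end* is $x_{k+1}$. We put $X_0=x_2/\lambda$ and $y=X_2$. By (a), both ends are below $-0.156$.

No gap has $k=3$. Otherwise we would get successively $x_2<0.66$, then $x_1,x_3>0.79$, then $x_2<0.39$. So $-1.57<X_0<-0.883$, contradicting $\Gamma(0.63,-0.8,0.63)<0$.

### 5.3 Gaps

On a gap, $a_j<1$ and $q_j>0.37+3.51x_j$. Let $T(x)$ be the tridiagonal matrix with diagonal $0.37+3.51x_j$ and off-diagonal entries $-1$.

**Lemma 5.4.** *On every gap, $T(x)$ and $H$ are positive definite. If $k\ge4$, they remain so after $1.5$ is subtracted from the first and last diagonal entries. An orbit with no low site is hyperbolic.*

*Proof.* For $k=2$ both sites are below $0.96$, hence above $0.7$, and the claim is clear. Otherwise put $\rho_j=1.8-x_j>0$. It suffices to show that the modified $T$ maps $\rho$ to a positive vector.

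A site $y$ with two high neighbours $x,z$ is below $0.82$. There we need
$$x+z>\phi(y):=3.6-(0.37+3.51y)(1.8-y).$$
This holds because $s$ is convex in its first variable and $s(\phi(y)/2,y)>0$ on $[0.22,0.82]$. It also proves the last claim.

At the boundary, $x_2<0.75$ and $0.76<x_1<1.03$. Hence $(3.51x_1-1.13)\rho_1>1.58>\rho_2$. ∎

The following chains $u_0,\dots,u_{l+1}$ have $(-1)^j\Gamma(u_{j-1},u_j,u_{j+1})$ positive (L) or negative (U) for $1\le j\le l$. Each has $T(u)$ positive definite.

| | chain |
|---|---|
| L2 | −0.462, 0.85, 0.81, −0.373 |
| L4 | −0.34, 0.906, 0.469, 0.505, 0.864, −0.24 |
| L4′ | −0.462, 0.946, 0.44, 0.52, 0.86, −0.24 |
| L5 | −0.305, 0.939, 0.307, 0.767, 0.301, 0.948, −0.334 |
| L7 | −0.3122, 0.9262, 0.3617, 0.6912, 0.4812, 0.6916, 0.3605, 0.9279, −0.3175 |
| L7′ | −0.3175, 0.929, 0.359, 0.693, 0.479, 0.693, 0.359, 0.929, −0.3175 |
| L8 | −0.324, 0.926, 0.377, 0.664, 0.546, 0.569, 0.632, 0.442, 0.835, −0.15 |
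| U4 | −0.335, 0.894, 0.505, 0.44, 0.966, −0.535 |
| U5 | −0.298, 0.933, 0.318, 0.7572, 0.3195, 0.9306, −0.29 |
| U6 | −0.32, 0.915, 0.408, 0.62, 0.635, 0.386, 0.938, −0.35 |
| U7 | −0.3125, 0.9253, 0.3638, 0.6892, 0.4839, 0.6884, 0.3663, 0.9218, −0.302 |
| U7′ | −0.29, 0.9177, 0.37, 0.686, 0.487, 0.686, 0.37, 0.9177, −0.29 |

**Comparison principle.** For an L chain, if $(-1)^j(x_j-u_j)\ge0$ at $j=0$ and at $j=\min(k,l)+1$, then it holds in between. For a U chain the inequalities are reversed. Indeed, after alternating signs, $\bar H$ in (1) has negative off-diagonal entries and dominates $\frac12(T(x)+T(u))$ entrywise. So its inverse is nonnegative.

**Lemma 5.5.** *If $m\ge3$, then $y<1$ and $X_1>0.98$. Moreover*
$$X_1>1.2-0.21y^+\qquad(y\le0.75),\tag{5}$$
*and the following bounds hold, where $X_{\rm far}=x_{k+1}/\lambda$.*

| row | $k$ | $X_{\rm far}$ | bound | range of $y$ | chain |
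|---|---|---|---|---|---|
| 1 | $\ge4$ | any | $X_1<\max(1.35,\,1.389-0.17y)$ | $y\ge0$ | U4 |
| 2 | 4 | $>0.98$ | $X_1>1.354-0.18y$ | $[0,0.1]$ | L4 |
| 3 | 4 | $>0.98$ | $X_1>1.325-0.2y^+$ | $y\le0.455$ | L4 |
| 4 | 5, 6 | $<1.39$ | $X_1<1.31-0.18y$ | $[0,0.1]$ | U6 |
| 5 | $\ge4$ | $<1.34$ | $X_1>1.222-0.21y^+$ | $y\le0.455$ | L5 |
| 6 | 4, 6, 8 | any | $X_1>1.28-0.19y$ | $[-0.1,0.265]$ | L8 |
| 7 | 5 | $>1.166$ | $X_1<1.234-0.205y$ | $[0.01,0.116]$ | U5 |
| 8 | 5, 7 | $>1.214$ | $X_1<1.2715-0.19y$ | $[-0.01,0.083]$ | U7 |
| 9 | 7 | $>1.166$ | $X_1<1.277-0.19y$ | $[0.01,0.14]$ | U7′ |
| 10 | 7 | $<1.2755$ | $X_1>1.2544-0.195(y-0.074)$ | $[0.074,0.265]$ | L7 |

*The last value of each upper bound persists for larger $y$, and the first value of each lower bound persists for smaller $y$. For $k\ge4$ and $y\ge-0.25$ we also have $X_1<1.44$.*

*Proof.* From $X_1>0.63$ and $X_3>-0.8$ we get $y<1$. If $X_1\le1.2$, then $X_0<-1.14$. For $k=2$ this follows from $x_2>0.48$. For $k\ge4$ it follows from $\Gamma(1.2,-1.14,-0.883)>0$, since $x_4$ is high. The equation $\Gamma(X_0,X_1,y)=0$ now gives $X_1>0.98$ and (5).

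If one of the other bounds fails, then $x_0$ lies on the side of $u_0$ required by the comparison principle. So $X_0$ is bounded by $u_2/\lambda$, and the sign of $\Gamma(u_2/\lambda,\text{bound},y)$ gives a contradiction. For $X_1<1.44$ use U4. ∎

**Lemma 5.6.** *Let $k=2$. Then both ends are below $-0.31$. If $m\ge3$, $-0.25\le y\le1$, and $w$ is the far end, then*
$$1.59-\beta(y-0.21)-\tau(w+0.415)<X_1<1.63-\beta'(y-0.21)-\tau'(w+0.535),\tag{6}$$
*with $\beta,\beta'\in(0.135,0.16)$ and $\tau,\tau'\in(0.2,0.26)$. In particular $X_1>1.59-0.16y^+$ for all $y\le1$.*

*Proof.* Let $x_0$ be the larger end. Subtracting the two gap equations gives $x_1\le x_2$. If $x_0\ge-0.31$, then $x_1<0.81$, and $x_{-1}<1.125$ by Lemma 5.2. But $\Gamma(1.125,\cdot,0.81)>0$ on $[-0.31,-0.156]$.

Now compare $x_{-2},\dots,x_3$ with the chains
$$(0.21\lambda,\,1.048,\,1.59\lambda,\,0.8245,\,0.8305,\,-0.415),\qquad(0.21\lambda,\,1.0498,\,1.63\lambda,\,0.8153,\,0.8692,\,-0.535).$$
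On these, $\Gamma$ has signs $-+-+$ and $+-+-$. Let $G$ be the inverse of the gap block. Eliminating the three high sites in (1) gives (6), with averaged coefficients in
$$\Sigma=-q_0+\frac{a_{-1}^2}{q_{-1}}+a_0^2G_{11},\qquad \beta=\frac{a_{-2}a_{-1}}{q_{-1}\Sigma},\qquad\tau=\frac{a_0a_2|G_{12}|}{|\lambda|\Sigma}.$$
A first evaluation gives $\beta<0.17$ and $\tau<0.29$, hence $1.42<X_1<1.71$. On this range
$$\Sigma=1.595+0.87(\bar X-1.62)\pm0.02,\qquad0.086<a_0a_2|G_{12}|<0.095,\tag{7}$$
where $\bar X$ is the mean of the two values of $X_1$ being compared. The stated ranges follow. ∎

If $y\le-0.25$, then $X_3>0.4$ and so $X_1<1.64$. Thus $X_1<1.71$ whenever $m\ge3$.

### 5.4 Runs

**Lemma 5.7.** *Suppose $n<20$ and the orbit has a gap. Up to reversal, each run is of one of the following types.*

1. *$m\le2$.*
2. *$m\ge5$, and each $X_i$ is either above $0.4$ or at most $-0.25$. The former occur in blocks of length at most three, and the latter are isolated.*
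3. *$m=4$.*
4. *$m=6$, the run is the only one, $4\le k\le8$, $X_3,X_4\in(0.4,0.83)$, and $X_2,X_5<0.455$.*
5. *$m=7$, the run is the only one, $4\le k\le6$, $X_3\in(0.4,0.83)$, and $X_5\le-0.25$.*

*Proof.* Let $m\ge3$. If $y\ge0.75$, then $X_3<-0.25$. Otherwise (5) gives $X_3<0.83-0.5y^+$, and also $X_3<1.4-2.2y$ when $y\ge0.455$. Ends exceed $0.98$, so $m\ne3$.

Let $m\ge5$. If $-0.25\le X_3\le0.4$, then $y<(1.4-X_3)/2.2$. This gives $X_4>1.16-0.22X_3$ and then $X_5<-0.8$, which is impossible. So each end is of one of two kinds.

- *Kind I:* $X_3<-0.25$. Then $X_2,X_4>0.4$ by Lemma 5.3.
- *Kind II:* $X_3>0.4$. Then $y<\min(0.455,\,1.66-2X_3)$. Hence $X_4>1.07-0.82X_3>0.38$ and $X_5<X_3$.

If $k=2$, then $X_3<-0.35$. Indeed, by Lemma 5.6, $X_3>0.4$ gives $y<0.1$, $X_3<0.46$ and $X_4>1.3$. Likewise $-0.35\le X_3<-0.25$ gives $y<0.62$ and $X_4>1.28$. In both cases $X_5<-0.8$. So kind II requires $k\ge4$.

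By (4), $m\le9$. We go through the cases.

- $m=5$. Kind II would give $X_5<0.83$, so the run is of type 2.
- $m=6$. Kind I at one end forces kind II at the other, and then $X_3>0.38$. So both ends are of kind II, and (4) gives type 4.
- $m=7$. Two ends of kind II would give $X_5<X_3<X_5$. So by (4) the type is 2 or 5.
- $m=8$. Kind II forces $k=4$, with a single gap. Row 3 gives $X_3<0.71-0.5y^+$, then $X_4>0.75$, then $X_5<0.3$. But the other end gives $X_5>0.38$. So the type is 2.
- $m=9$. Here $k=2$, so $X_3,X_7<-0.35$. Suppose $-0.25<X_5\le0.4$, and let $X_4$ be its smaller neighbour. Then $s(X_4,X_5)\ge0$, so $X_4<1.015-0.4X_5^+$. This contradicts $\Gamma(-0.35,\,1.015-0.4X_5^+,\,X_5)>0$. So the type is 2. ∎

### 5.5 Proving hyperbolicity

We argue by induction on $n$. Suppose first that the orbit has no gap. Then either it has no low site and Lemma 5.4 applies, or it rescales to an orbit of period $n/2$ in $(-0.8,1.81)$. In the second case (3) and the induction hypothesis apply.

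Otherwise, eliminate all high sites from $H$ and multiply by $-\nu$. Call the result $M$. The runs interact in $M$ only through the gaps. Each gap contributes a Hermitian form in the variables at its two ends, built from the corner block $G$ of the inverse of its matrix. This form lies between two diagonal forms, whose coefficients at the near end are
$$g^\pm=a_0^2(G_{11}\pm|G_{12}|)\quad(k=2),\qquad g^-=a_0^2/q_1,\quad g^+=a_0^2\theta\quad(k\ge4).$$
Here $\theta$ is the largest eigenvalue of $G$, and $\theta<2/3$ by Lemma 5.4.

Replacing each gap by constants $g\in[g^-,g^+]$ decouples the runs. For $m\ge2$, the matrix of a run is then the rescaled $H$, with end entries $\nu(-q_0+a_{-1}^2/q_{-1}+g)$. Call a run *degenerate* if this matrix is singular for some choice of the constants.

If no run is degenerate, the two extreme matrices $M_-\le M\le M_+$ are joined by nonsingular matrices. They therefore have the same inertia, and $M$ is nonsingular.

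Runs of type 1 are positive definite, since $q_0<0$ at their ends. In a run of type 2, the sites above $0.4$ have diagonal entries above $1.7$, and their mutual couplings are below $1$. So the matrix is positive definite on these sites and negative definite on the others. Hence it is nonsingular.

It remains to show that runs of types 3, 4 and 5 are not degenerate. Eliminating the end $X_1$ subtracts from $q$ at $X_2$ the number
$$b=\frac{a(X_1,X_2)^2}{\nu(-q_0+a_{-1}^2/q_{-1}+g)}.$$
The bounds above give $0.11<b<0.24$. Moreover $b<0.21$ if $X_1>1.16$ and $y>-0.32$, and $b>0.127$ if $X_1<1.34$ and $y<0.27$.

## 6. The three critical runs

Assume that the run is degenerate. From now on, $q(X_i)$ denotes the rescaled coefficient at $X_i$, and $a_{ij}=a(X_i,X_j)$.

### 6.1 Length seven

Here $0.77<X_4<1.05$. The block $X_3,\dots,X_7$ is nonsingular by the argument for type 2. So degeneracy means
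$$q(y)=b+a_{23}^2/r,\qquad q(X_3)-1/q(X_4)<r<q(X_3).$$
Thus $1.47<r<3.42$, and $0<y<0.16$. Then $X_3>0.55$ and $r>2$, which give $y<0.1$ and $X_3>0.58$. Also $0.98<X_7<1.39$.

Let $k=4$. Then $X_3<0.71$. If $X_5\le-0.59$, then $X_4>0.91$ and $X_6>0.718$, whereas $\Gamma(0.91,-0.59,0.718)<0$. So $X_5>-0.59$, then $X_4<0.945$, and then $X_3>0.658-0.37y$. With row 2 this gives $\Gamma(X_1,y,X_3)<0$.

Let $k=5$ or $6$. If $X_5\ge-0.48$, then $X_4<0.92$ and $X_6<0.81$, whereas $\Gamma(0.92,X_5,0.81)>0$. So $X_5<-0.48$. We get successively $X_4>0.84$, $X_3<0.7$, $X_4>0.88$ and $X_3<0.684-0.34y$. With row 4 this gives $\Gamma(X_1,y,X_3)>0$.

### 6.2 Length six

Put $y'=X_5$, and assume $y\ge y'$. Subtracting the equations at $X_3$ and $X_4$ gives
$$X_4-X_3=\bar a\,(y-y')/(\bar q-\bar a_{34})\ge0.\tag{8}$$

From $X_4<0.83$ we get $X_3>0.69-0.37y^+$ and $X_1<1.34$. Likewise $X_6<1.34$. Row 5 then gives $X_3,X_4<0.805$, so $y'>-0.32$. If $y\ge0.265$, then $X_3>0.712-0.39y$, which contradicts row 5. Hence
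$$y<0.265,\qquad X_3,X_4>0.608,\qquad X_1,X_6>1.166,\qquad0.127<b<0.21.$$
In such a run $q(y)<0.386+3.56y$ on $[-0.05,0.14]$.

**Even $k$.** If $y'\ge-0.1$, then (8) gives $X_4>0.728-0.25y'$. With row 6 this gives $\Gamma(X_6,y',X_4)<0$. If $y'<-0.1$, use $\Gamma(1.299,y',0.753)<0$. So $k$ is $5$ or $7$.

Put $d=q(X_3)q(X_4)-a_{34}^2$, and
$$h=a_{23}^2q(X_4)/d,\qquad\gamma=a_{23}a_{34}a_{45}/d,\qquad D=q(y)-b-h.$$
Primes denote the same quantities at the other end. Degeneracy means $DD'=\gamma^2$. Here $0.31<h,h'<0.458$ and $\gamma<0.173$.

**The case $D,D'<0$.** Then $y<0.083$, so $X_3,X_4>0.675$ and $0.2<h-\gamma<0.29$.

If $-0.02\le y\le-0.01$, then $X_3<0.76$ and $h-\gamma>0.224$. So $y\le-0.01$ implies $D<-\gamma$, and the same holds at the other end. Therefore $y>-0.01$. Also $D+D'\le-2\gamma$ gives $y+y'<0.072$.

Now (8) yields $X_4-X_3\ge0.8(y-0.036)^+$, and hence
$$X_3<0.7305-0.25y-0.18(y-0.036)^+.$$
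Since $y'<0.036$, row 5 gives $X_6>1.214$. So row 8 applies, and $\Gamma(X_1,y,X_3)>0$.

**The case $D,D'>0$ and $k=5$.** Now $y,y'>0.01$. Drop the ordering of $y$ and $y'$, and assume instead that $D\le\gamma$. Then $y<0.132$ and $X_3>0.655$. This gives $h<0.418$ and $\gamma<0.158$, so $y<0.116$.

The comparison principle also holds for the pair $X_3,X_4$, whose matrix is diagonally dominant. The chain
$$(y,\ 0.764-0.37y,\ 0.626+0.135y,\ 0.265)$$
has signs $-,+$, so $X_3<0.764-0.37y$. With row 7 this gives $\Gamma(X_1,y,X_3)>0$.

**The case $D,D'>0$ and $k=7$.** Again $y\ge y'>0.01$, so $X_1,X_6<1.2755$ by row 9. The chains U7′ and L7′ therefore enclose the gap. Counting from either end, its diagonal entries exceed $3.7,\,1.66,\,2.85,\,2.09$, and its couplings are below $0.964,\,0.975,\,0.969$. Hence $\theta<0.345$.

Suppose $\bar y=(y+y')/2\le0.074$. Row 9 and the bound on $\theta$ give $b,b'>0.169$. Averaging the equations at $X_3$ and $X_4$ gives $(X_3+X_4)/2<0.7305-0.25\bar y$. From this, $(h+h')/2+\gamma>0.466+0.2\bar y$. Thus
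$$(D+D')/2-\gamma<3.36\bar y-0.249<0,$$
which contradicts $DD'=\gamma^2$.

So $y=0.074+v$ with $0\le v<0.191$, and $y'>0.074-v$. The chain
$$(y,\ 0.7114-0.5v-0.2v^2,\ 0.712+0.5v,\ 0.074-v)$$
has signs $+,-$, so its second term is a lower bound for $X_3$. With row 10 this gives $\Gamma(X_1,y,X_3)<0$. In this last test the polynomial is below $-0.0007$ and the error is below $0.0004$.

### 6.3 Length four

Put $y'=X_3$, and assume $y\le y'$. Degeneracy means
$$(q(y)-b)(q(y')-b')=a_{23}^2.\tag{9}$$
If both factors were negative, we would have $y<-0.25$ and $y'<0$, against Lemma 5.3. So both are positive, $y>-0.09$, and $y'<0.7$.

Suppose $y'\ge0.43$. Then (9) gives $0.01<y<0.14$. Since $\Gamma(1.59-0.16y,y,0.43)<0$, the gap at $X_1$ has $k\ge4$. Row 1 gives $y'>0.55$, and (9) then gives $y<0.09$. Row 1 now gives $y'>0.618-0.4y$. With (5) at the other end, $\Gamma(y,y',X_4)<0$.

So $y'<0.43$, and (9) gives $y>0.07$ and $0.4<y+y'<0.57$. Hence $X_1>1.39$ and $X_4>1.36$. By row 1, both adjacent gaps have $k=2$. Let $w,w'$ be their far ends. By (6), $1.52<X_1,X_4<1.653$.

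On this range (7) holds with error $0.014$. Also $\tau>0.21$ and $0.121<b,b'<0.16$. Put
$$\Delta=y'-y,\qquad t=\tfrac12(y+y')-0.21,\qquad\eta=\tfrac12(X_1+X_4)-1.62.$$
Let $\Phi$ and $\bar a$ be the averages of $q(y)-a_{23}$ and $a_{12}$ along the segment from $(X_1,y,y')$ to $(X_4,y',y)$.

Subtract the equations at the two halves of the run, and eliminate as in Lemma 5.6. This gives
$$\Phi\Delta=\bar a(X_1-X_4),\qquad X_1-X_4=\beta\Delta+\tau(w'-w).\tag{10}$$
Here $\bar a<0.942$ and $\bar b:=\bar a\beta<0.145$.

Taylor expansion at $(1.62,0.21,0.21)$ gives
$$|\Phi-0.1292-3.584t+0.042\eta|<0.0046.\tag{11}$$
The same expansion of the mean of the equations at $y$ and $y'$ gives
$$|c_1\eta+c_2t+c_3\Delta^2-0.03055|<0.0023,\tag{12}$$
where $0.93<c_1<0.94$, $|c_2-2.137-1.68t|<0.01$ and $0.44<c_3<0.46$.

By continuity, (9) also holds with a common value $b=b'$. Since $q(y')-q(y)$ lies between $3.58\Delta$ and $3.62\Delta$, this yields
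$$1.54\min(\Delta,0.19)^2\le\Phi-b\le1.65\Delta^2.\tag{13}$$

Finally, insert the upper bound in (6), and (11), into (12). With $\bar w=(w+w')/2$, every upper bound $\Phi_*\in[0.124,0.19]$ for $\Phi$ satisfies
$$0.573(\Phi_*-0.124)+0.46\Delta^2+0.006\Delta>0.0188+0.195(\bar w+0.535).\tag{14}$$

Either the two gaps coincide and $n=9$, or at most eight sites lie beyond them. Listing the possibilities by (4) leaves three cases.

**(i) $n=9$, or the remaining runs have $m\le2$ and their lengths and gaps form a palindrome.** We claim that
$$w'-w\le\tfrac14|\lambda|(X_1-X_4).$$
For $n=9$ the left side is at most zero. Otherwise apply (1) to the difference $\delta$ between the orbit and its reflection. Eliminate the high sites, multiply by $\delta$, and sum over the remaining low sites outside the run. Those sites have $\bar q<0$, with $\bar q<-0.69$ at $w$ and $w'$. The coupling across each gap of length two is below $0.1$. The claim follows.

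If $\Delta>0$, then (10) gives $\Phi<1.017\bar b$. If $\Delta=0$, then $\Phi=b$. In both cases (11)–(13) force $\eta>0$. By (7) it follows that $\bar b<0.139$, and that $b<0.15$ when $\Delta=0$.

So either $\Phi<0.1414$ and $\Delta^2<0.0133$, or $\Phi<0.15$ and $\Delta=0$. The left side of (14) is then below $0.017$, a contradiction.

**(ii) The remainder is a second run of length four.** Let $\hat y\le\hat y'$ be its interior values. The far ends of its gaps lie in $(-0.412,-0.378)$. So (6) holds at its ends with the $w$-terms removed and the constants replaced by $1.58$ and $1.606$.

Its two interior equations give $0<\hat y'<0.425$ and $\hat y>0.3-0.83\hat y'$. Thus $\hat y+\hat y'>0.3$ and $\hat y'-\hat y<0.478$. It follows that $\bar w>-0.403$. The second equation of (10), applied to both runs, gives $|w'-w|<0.0202$.

Hence $\Phi\Delta<0.145\Delta+0.005$, and (13) gives $\Delta<0.185$. In (14), take $\Phi_*=0.186$ if $\Delta\le0.125$, as (13) allows. Otherwise take $\Phi_*=0.145+0.005/\Delta$. The left side is below $0.0444$ and the right side is above $0.0445$.

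**(iii) The remainder is a run of length one, a gap of length two or four, and a run of length two.** Let $w_1$ and $w_2$ be those of $w,w'$ that belong to the runs of length one and two, respectively.

The other site of the run of length two has rescaled value above $1$. For a middle gap of length two this is Lemma 5.6. For length four, a value at most $1$ gives $X_0<-1.75$ by L4, and $w_2/\lambda<1.58$ by (6). But $\Gamma(-1.75,1,1.58)>0$.

If $w_2\le-0.372$, its neighbouring link exceeds $1.086$, so its other neighbour is below $0.813$. Lemma 5.1 then puts an end of our run below $-0.42$, which is false. So $w_2>-0.372$.

If $w_1\ge-0.462$, one of its neighbours is at most $0.85$ by L2. The other is at most $0.946$, by L4′ or by a single test when the middle gap has length two. But $\Gamma(0.85,\cdot,0.946)>0$ on $[-0.462,-0.156]$. So $w_1<-0.462$.

Write $|w'-w|=0.09+\kappa$, where $0<\kappa<0.135$. By (11) and (13), $t>-0.004$, so (6) gives $\eta<0$. Since $\bar w>-0.454$, the formulas of Lemma 5.6 give $\bar b>0.132$ and $\bar a\tau>0.205$. By (10),
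$$|\Phi-\bar b|\,\Delta>0.205(0.09+\kappa).$$
Now $\bar b-\Phi<0.024$ and $\Delta<0.36$, so we must have $\Phi>\bar b$. The lower bound in (6), together with (11) and (12), gives
$$\Phi-\bar b<0.116+0.23\kappa+0.011\Delta-0.79\Delta^2.$$
Maximizing over $\Delta$ gives $(\Phi-\bar b)\Delta<0.0178+0.06\kappa$, a contradiction.

No run is degenerate, and Theorem 4.1 is proved. ∎

## References

[AMB] S. Aubry, R. S. MacKay, C. Baesens, Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel–Kontorova models, *Physica D* 56 (1992), 123–134.

[DN] R. Devaney, Z. Nitecki, Shift automorphisms in the Hénon mapping, *Comm. Math. Phys.* 67 (1979), 137–146.

[EKW] J.-P. Eckmann, H. Koch, P. Wittwer, A computer-assisted proof of universality for area-preserving maps, *Mem. Amer. Math. Soc.* 47 (1984), 1–121.

[G] D. Gaidashev, Period doubling renormalization for area-preserving maps and mild computer assistance in contraction mapping principle, arXiv:1009.0625.

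[GJ1] D. Gaidashev, T. Johnson, Dynamics of the universal area-preserving map associated with period doubling: hyperbolic sets, *Nonlinearity* 22 (2009), 2487–2520.

[GJ2] D. Gaidashev, T. Johnson, Spectral properties of renormalization for area-preserving maps, arXiv:1412.5900.

[J] T. Johnson, No elliptic islands for the universal area-preserving map, arXiv:1012.2409.

[MM] R. S. MacKay, J. D. Meiss, Linear stability of periodic orbits in Lagrangian systems, *Phys. Lett. A* 98 (1983), 92–94.

[V] R. J. Vanderbei, Symmetric quasidefinite matrices, *SIAM J. Optim.* 5 (1995), 100–113.
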